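\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
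\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Frobenius twists and Fock space]{Frobenius twists and a strong categorification of the Fock space of $\widehat{\gl}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yacobi categorified the Fock space of $\widehat{\mathfrak{sl}}_p$ on the category $\M$ of polynomial representations of general linear groups in characteristic $p$, and later extended this to a weak categorification of $\widehat{\gl}_p$. We make the extension strong. For each Frobenius twist a Frobenius Heisenberg category acts on $D^b(\M)$, these actions commute, and the untwisted one gives the action of Hong and Yacobi. We show that tensor products with twists and their adjoints generate the whole categorical commutant of $\widehat{\mathfrak{sl}}_p$. As an application we classify the blocks of $\M$ up to equivalence.
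\end{abstract}

\maketitle

\section{Introduction}

The ring $B$ of symmetric functions over $\C$ carries the Fock space representation of $\g=\widehat{\mathfrak{sl}}_p$. This representation is reducible. It becomes irreducible once we adjoin the Heisenberg algebra generated by the power sums $\psi_p,\psi_{2p},\ldots$ and their adjoints, that is, once we pass to $\widehat{\gl}_p$. This Heisenberg algebra also accounts for all operators which commute with the Chevalley generators. The aim of this paper is to prove categorical forms of both statements.

Let $\ff$ be an algebraically closed field of characteristic $p>0$, and let $\M$ be the limit of the categories of polynomial representations of the groups $GL_n(\ff)$. The main theorem of \cite{HY1} is that $\g$ acts on $\M$ in the sense of Chuang and Rouquier, categorifying $B$ (see \cite{HTY} for $p=2$). In \cite{HY2} it is shown that tensor products with Frobenius twists, and their derived adjoints, commute with this action and induce the missing Heisenberg algebra on the Grothendieck group. That categorification of $\widehat{\gl}_p$ is a weak one: it has no counterpart, for the new functors, of the degenerate affine Hecke algebra.

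We supply this structure. Let $I^{(r)}$ be the $r$-th Frobenius twist of the standard object, let $P_r=I^{(r)}\otimes-$, and let $Q_r$ be the right adjoint of $P_r$ on $\D=D^b(\M)$. The algebra $A_r=\Ext^*(I^{(r)},I^{(r)})$ is a Frobenius algebra of dimension $p^r$. Our main result (Theorem \ref{Main}) is that $(P_r,Q_r)$ underlies an action of the Frobenius Heisenberg category of $A_r$, and that the actions for $r=0,1,2,\ldots$ commute with each other. The $r$-th action categorifies the power sums $\psi_{mp^r}$ with $p\nmid m$. The case $r=0$ gives the $\g$-categorification of \cite{HY1}, and the cases $r\geq1$ together give the rest of $\widehat{\gl}_p$. The key step is the construction of a natural transformation
$$Y_r:P_r\to P_r[2p^r-2],$$
a cohomological analogue of the Casimir operator $\sum x_{ij}\otimes x_{ji}$.

We then show that no further functors are needed (Theorem \ref{Commutant}). Every exact endofunctor of $\M$ commuting with $\g$ is the tensor product with a Frobenius twist. Every endofunctor of $\D$ which is given by complexes of bimodules and commutes with $\g$ is, in each degree, an iterated cone of composites of such tensor products with their adjoints.

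As a consequence of the $\g$-action, blocks of $\M$ of the same $p$-weight are derived equivalent \cite{HY1}. Using $Q_1$ we determine when they are equivalent as abelian categories (Theorem \ref{Blocks}). This happens exactly when they are Scopes equivalent, that is, linked by equivalences which are divided powers of the functors $E_i$ and $F_i$. Thus the blocks of weight $w\geq1$ of the Schur algebras $S(d,d)$ fall into exactly
$$\frac1p\binom{pw}{p-1}$$
Morita equivalence classes. The upper bound follows from work of Scopes \cite{Sc} and Richards \cite{Ri}; the lower bound is what we add. Sambale \cite{Sam} studied the analogous question for symmetric groups, and a family of weight two blocks is treated in \cite{DE}. We do not settle that question. Nor do we determine the functors commuting with the twisted actions.

The categories that act are due to Rosso and Savage \cite{RS}, following Khovanov \cite{Kh} and Cautis and Licata \cite{CL}; we use the presentation in \cite{Sav}. The Heisenberg action for $r=0$ appears in \cite{HY2}, and its relation to Kac-Moody actions is explained in general in \cite{BSW}. Our methods also owe much to Touz\'e's study of tensor products of Steinberg type \cite{Tz} and to Cha\l upnik's computations of extensions between twisted functors and Schur functors \cite{Ch1}. For rational Cherednik algebras in characteristic zero, Heisenberg functors were constructed by Shan and Vasserot \cite{SV}.

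\section{Preliminaries}

This section fixes notation and states the known results on which we rely. The prime $p=2$ is allowed throughout. Functors between linear categories are $\ff$-linear.

\subsection{Polynomial functors}
We identify $\M=\bigoplus_d\M(d)$ with the category of strict polynomial functors \cite[Appendix B]{HY1}. Put $G_n=GL_n(\ff)$ and let $\Psi_n$ denote evaluation at $\ff^n$. For $n\geq d$ it identifies $\M(d)$ with the polynomial representations of $G_n$ of degree $d$, and it is fully faithful as a functor $D^b(\M(d))\to D^b(\Rep G_n)$ \cite[Lemma 3.4, Corollary 3.13]{FS}.

We write $I$, $\otimes^d$, $S^d$, $\Gamma^d$, $\Lambda^d$ for the identity functor and the tensor, symmetric, divided and exterior powers, and $M^\sharp(V)=M(V^*)^*$. For $M\in\M(d)$ the functor $S^d_U=S^d(U\otimes-)$ satisfies $\Hom(M,S^d_U)=M^\sharp(U)$. It is injective, and it is a cogenerator when $\dim U\geq d$. By definition of the symmetric power, $S^d_U$ is the cokernel of a map between sums of copies of $\otimes^d$. We write $\add Z$ for the class of direct summands of finite sums of copies of $Z$.

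Each $\M(d)$ is a highest weight category, with simple objects $L(\lambda)\cong L(\lambda)^\sharp$, Weyl objects $W(\lambda)$ and costandard objects $\nabla(\lambda)$ indexed by the partitions of $d$. The complexified Grothendieck group is $B$, the class of $\nabla(\lambda)$ is the Schur function $s_\lambda$, and the Euler form is the usual inner product. Two simple objects of $\M(d)$ lie in the same block if and only if their partitions have the same $p$-core \cite{D}.

The $\g$-categorification of \cite{HY1} uses the exact biadjoint functors
$$FM=I\otimes M,\qquad (EM)(V)=M(V\oplus\ff)_1,$$
where the subscript means degree one in the second summand. The functors $F_i$ are the generalized eigenspaces of $Y=\sum x_{ij}\otimes x_{ji}\in\End(F)$. Note that $E(M\otimes N)=(EM\otimes N)\oplus(M\otimes EN)$.

\subsection{Frobenius twists}
Put $N^{(r)}=N\circ I^{(r)}$. A \emph{twist} is a functor of the form $N^{(1)}$. Twisting is exact and fully faithful on $\M$. We use four facts.
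\begin{enumerate}
\item[(F1)] If $M$ and $N$ are homogeneous of positive degree, then $\Ext^*(I^{(r)},M\otimes N)=0$ \cite[Theorem 2.13]{FS}.
\item[(F2)] $A_r=\Ext^*(I^{(r)},I^{(r)})\cong\ff[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$, with $x_i$ of degree $2p^{i-1}$ \cite[Theorem 4.10]{FS}.
\item[(F3)] The global dimension of $\M(p^r)$ is $2p^r-2$ \cite{To}.
\item[(F4)] Write $\lambda=\lambda^0+p\lambda^1$ with $\lambda^0$ a $p$-restricted partition. Then $L(\lambda)\cong L(\lambda^0)\otimes L(\lambda^1)^{(1)}$ \cite[II.3.17]{J}. Moreover $\Hom(\otimes^{|\lambda|},L(\lambda))\neq0$ if and only if $\lambda=\lambda^0$ \cite[\S6.4]{G}.
\end{enumerate}
The partitions $\lambda$ and $\lambda^0$ have the same $p$-core. So by (F4), tensoring with a twist preserves the cores of composition factors.

\begin{lemma}\label{Twists}
We have $E^aL(\lambda)\neq0$ if and only if $a\leq|\lambda^0|$. An object $M\in\M$ is a twist if and only if $EM=0$.
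\end{lemma}
\begin{proof}
The weights of a twist are divisible by $p$, so $E$ kills twists. Hence $E^aL(\lambda)=E^aL(\lambda^0)\otimes L(\lambda^1)^{(1)}$, and the first claim follows from (F4). If $EM=0$, then all composition factors of $M$ are twists, so all weights of $M(\ff^n)$ are divisible by $p$. Then $\gl_n$ acts by zero, and the representation factors through the Frobenius map. The resulting representation has nonnegative weights, so it is polynomial \cite[A.3]{J}.
\end{proof}

\subsection{Heisenberg categories}
By (F2), $A_r$ is a commutative graded Frobenius algebra. Fix $\tau\neq0$ in its top degree $2p^r-2$, and let $\tr$ be the homogeneous trace with $\tr(\tau)=1$. Let $\{b\}$ and $\{b^\vee\}$ be dual homogeneous bases, and put $\theta=\sum_b b\otimes b^\vee$. Let $\HH_r$ be the Frobenius Heisenberg category of $A_r$ with central charge $-1$. Its presentation \cite[Definition 1.1]{Sav} amounts to the following. A transformation $\Phi\to\Phi'[i]$ is said to have degree $i$. All degrees that occur are even, so there are no signs.

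\begin{definition}\label{DefHeis}
An action of $\HH_r$ on $\D$ consists of triangulated endofunctors $P,Q$ with $Q$ right adjoint to $P$ and counit $\varepsilon$, a homomorphism of graded algebras $A_r\to\End^*(P)$, and elements $Y\in\End^{2p^r-2}(P)$ and $s\in\End^0(P^2)$, such that:
\begin{enumerate}
\item $s^2=1$, $s$ satisfies the braid relation, and $s\circ aP=Pa\circ s$ for $a\in A_r$;
\item $Y$ commutes with $A_r$;
\item $YP\circ s-s\circ PY=\sum_b bP\circ Pb^\vee$;
\item the morphism $PQ\oplus\bigoplus_b\mathrm{Id}[-\deg b]\to QP$, whose components are adjoint to $P\varepsilon\circ sQ$ and to the elements $b$, is invertible.
\end{enumerate}
\end{definition}

Relations (1)--(3) say that the affine wreath product algebra of $A_r$ acts on $P^n$. For $r=0$ this is the degenerate affine Hecke algebra.

\begin{definition}\label{DefEquiv}
An endofunctor $\Phi$ is \emph{$\HH_r$-equivariant} if it is equipped with an isomorphism $\zeta:P\Phi\to\Phi P$ which intertwines $A_r$ and $Y$, such that the induced isomorphism $P^2\Phi\to\Phi P^2$ intertwines $s$, and the mate $\Phi Q\to Q\Phi$ of $\zeta$ is invertible. A natural transformation is equivariant if it is compatible with the isomorphisms $\zeta$.
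\end{definition}

For $(P,Q)=(F,E)$ this is the notion of a morphism of $\g$-categorifications, with no condition on weights. In that case we say that $\Phi$ is \emph{$\g$-equivariant}.

\section{The functors $P_r$ and $Q_r$}

Here we prepare the data for the action of $\HH_r$. Section \ref{SecQ} gives a product rule for $Q_r$. Section \ref{SecHopf} describes how $A_r$ acts on tensor products, and Section \ref{SecY} constructs $Y_r$.

\subsection{The functors}\label{SecQ}
For $N\in\M$ put $P_N=N\otimes-$. Its right adjoint on $\D$ is given by
$$(Q_NM)(V)=\RHom(N,M(V\oplus-)),$$
see \cite{HY2}. We compute it with a fixed finite projective resolution of $N$. The counit $\varepsilon$ is evaluation, followed by $M$ applied to the sum map $V\oplus V\to V$. For $N=I^{(r)}$ we write $P_r$ and $Q_r$. Thus $P_0=F$ and $Q_0=E$.

\begin{lemma}\label{Leibniz}
For $M,M'\in\D$ the morphism
$$(Q_rM\otimes M')\oplus(M\otimes Q_rM')\to Q_r(M\otimes M'),$$
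whose components are adjoint to $\varepsilon_M\otimes1$ and (after a flip) to $1\otimes\varepsilon_{M'}$, is an isomorphism. Moreover $Q_rI^{(r)}$ is the constant complex $\RHom(I^{(r)},I^{(r)})$, and $Q_rI^{(r')}=0$ for $r'\neq r$.
\end{lemma}
\begin{proof}
The part of $(M\otimes M')(V\oplus V')$ of degree $p^r$ in $V'$ is
$$\bigoplus_{i+j=p^r}M(V\oplus V')_i\otimes M'(V\oplus V')_j.$$
By (F1) the terms with $i,j>0$ contribute nothing to $Q_r$. The terms with $j=0$ and $i=0$ contribute $Q_rM\otimes M'$ and $M\otimes Q_rM'$. By the description of the counit, their inclusions are the stated morphisms. The last claim holds because $I^{(r')}(V\oplus V')=V^{(r')}\oplus V'^{(r')}$.
\end{proof}

\subsection{The Hopf algebra $A_r$}\label{SecHopf}
For the rest of this section fix $r$. Put $q=p^r$ and $A=A_r$, and let $A^+$ be the ideal of elements of positive degree.

If $U\in\Rep G_n$, then $N\mapsto N(U)$ is an exact tensor functor $\M\to\Rep G_n$. So a morphism $\xi:N\to N'[i]$ in $\D$ gives a morphism $\xi(U):N(U)\to N'(U)[i]$ in $D^b(\Rep G_n)$, natural in $U$. In particular $A$ acts on $U^{(r)}$. On the trivial representation $A^+$ acts by zero, since in that case the functor factors through vector spaces.

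Precomposition with $(U,U')\mapsto U\otimes U'$ is an exact functor from $\M$ to strict polynomial bifunctors, and it takes $I^{(r)}$ to $I^{(r)}\boxtimes I^{(r)}$. By the K\"unneth formula it induces a homomorphism of graded algebras $\Delta:A\to A\otimes A$. By construction $a(U\otimes U')$ is the action of $\Delta(a)$ on $U^{(r)}\otimes U'^{(r)}$. The associativity and unit of the tensor product make $A$ a connected graded bialgebra. It therefore has an antipode $a\mapsto a^\dagger$, which is an algebra involution because $A$ is commutative. Let $\mathfrak J\subset A\otimes A$ be the ideal generated by $\Delta(A^+)$.

\begin{lemma}\label{Hopf}
We have $a\otimes1-1\otimes a^\dagger\in\mathfrak J$ for all $a\in A$. If $\Delta(\tau)=\sum\tau'\otimes\tau''$, then $\sum\tau'\otimes\tau''^\dagger=\theta$.
\end{lemma}
\begin{proof}
Write $\Delta(a)=\sum a'\otimes a''$. The antipode axiom gives $a\otimes1=\sum\Delta(a')(1\otimes a''^\dagger)$. Reducing modulo $\mathfrak J$ proves the first claim.

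Since $\tau A^+=0$, we have $\Delta(\tau)\mathfrak J=0$. Hence $\theta'=\sum\tau'\otimes\tau''^\dagger$ satisfies $\theta'(a\otimes1)=\theta'(1\otimes a)$. So the map $x\mapsto\sum\tr(x\tau')\tau''^\dagger$ is $A$-linear. It sends $1$ to $1$, so it is the identity, and this says that $\theta'=\theta$.
\end{proof}

\subsection{An endomorphism of $P_r$}\label{SecY}
Let $v:\Gamma^q\to I^{(r)}$ be the surjection $u^{\otimes q}\mapsto u^{(r)}$.

\begin{lemma}\label{Omega}
There is a class $\omega\in\Ext^{2q-2}(I^{(r)},\Gamma^q)$ with $v\circ\omega=\tau$. It satisfies $\omega\circ a=0$ for $a\in A^+$. Its composite with the comultiplication $\Gamma^q\to\Gamma^i\otimes\Gamma^{q-i}$ is zero for $0<i<q$.
\end{lemma}
\begin{proof}
By (F3) the functor $\Ext^{2q-2}(I^{(r)},-)$ is right exact and the higher groups vanish. This gives the first two claims. The third is (F1).
\end{proof}

Fix such an $\omega$; for $r=0$ take $\tau=\omega=1$. Put $V=\ff^n$, $\gl_n=V\otimes V^*$ and $T=V^{(r)}$, so that $\gl_n^{(r)}=T\otimes T^*$. For $M\in\M$, expand the polynomial map $\phi\mapsto M(1+\phi)$ on $\gl_n$ into homogeneous components. The component of degree $j$ is a map of $G_n$-modules
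$$\rho^j_M:\Gamma^j(\gl_n)\otimes M(V)\to M(V),\qquad M(1+\phi)m=\sum_j\rho_M^j(\phi^{\otimes j}\otimes m).$$
It is natural in $M$, so it extends termwise to complexes. For $M\in\D$ define a morphism in $D^b(\Rep G_n)$ by
$$\beta_M=\rho^q_M\circ(\omega(\gl_n)\otimes1):T\otimes T^*\otimes M(V)\to M(V)[2q-2].$$
Let $\coev:\ff\to T\otimes T^*$ be the coevaluation. Define $Y^n_M$ to be the composite
$$T\otimes M(V)\xrightarrow{1\otimes\coev\otimes1}T\otimes T\otimes T^*\otimes M(V)\xrightarrow{(1\otimes\beta_M)\circ(\mathrm{flip}\otimes1\otimes1)}T\otimes M(V)[2q-2].$$
It is natural in $M\in\D$ and compatible with shifts. For $r=0$ the map $\beta_M$ is the action of the Lie algebra, and $Y^n_M=\sum x_{ij}\otimes x_{ji}$.

\begin{proposition}
There is a unique natural transformation $Y_r:P_r\to P_r[2q-2]$ whose value $Y_M$ at $M$ satisfies $\Psi_n(Y_M)=Y^n_M$ for $n\gg0$.
\end{proposition}
\begin{proof}
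For large $n$, full faithfulness gives a unique morphism with image $Y^n_M$. We must show that it does not depend on $n$. Let $\iota:\ff^n\to\ff^{n+1}$ and $\pi:\ff^{n+1}\to\ff^n$ be the inclusion and the projection. Every morphism $f:N\to N'[i]$ in $\D$ satisfies $\Psi_n(f)=N'(\pi)\circ\Psi_{n+1}(f)|_{G_n}\circ N(\iota)$. So it suffices to check that
$$Y^n_M=(P_rM)(\pi)\circ Y^{n+1}_M|_{G_n}\circ(P_rM)(\iota).$$
We have $(\pi\otimes1)\coev_{n+1}=(1\otimes\pi^*)\coev_n$. Hence on the right hand side $\beta_M$ is precomposed with the twist of the inclusion $j=\iota\otimes\pi^*:\gl_n\to\gl_{n+1}$. The equality now follows from the naturality of $\omega$ with respect to $j$, and from $\pi(1+j(\phi))\iota=1+\phi$. Naturality of $Y_r$ is checked after applying $\Psi_n$.
\end{proof}

\begin{proposition}\label{PropY}
Let $M,M'\in\D$, and let $f:I^{(r)}\otimes M\to M\otimes I^{(r)}$ be the flip.
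\begin{enumerate}
\item $Y_{M\otimes M'}=Y_M\otimes1+(f^{-1}\otimes1)(1\otimes Y_{M'})(f\otimes1)$.
\item $Y_{I^{(r')}}=0$ for $r'\neq r$.
\item $Y_M$ commutes with $a\otimes1_M$ for all $a\in A$.
\item $Y_{I^{(r)}}=s\circ\theta$, where $s$ is the flip of $I^{(r)}\otimes I^{(r)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may apply $\Psi_n$ with $n$ large.

(1) We have $(M\otimes M')(1+\phi)=M(1+\phi)\otimes M'(1+\phi)$. So $\rho^q_{M\otimes M'}$ is the sum over $i$ of $\rho^i_M\otimes\rho^{q-i}_{M'}$ composed with the comultiplication. By Lemma \ref{Omega} only the terms $i=0$ and $i=q$ survive composition with $\omega$.

(2) Since $(1+\phi)^{(r')}=1+\phi^{(r')}$, the map $\rho^q_{I^{(r')}}$ is zero.

(3) An element $a\in A^+$ acts on $\gl_n^{(r)}=T\otimes T^*$ as $\Delta(a)$. By Lemma \ref{Omega}, $\beta_M\circ(\mathfrak J\otimes1)=0$. The map $\coev$ and the evaluation $\ev:T\otimes T^*\to\ff$ are twists of maps from and to the trivial representation. So naturality gives $\mathfrak J\circ\coev=0$ and $\ev\circ\,\mathfrak J=0$. By Lemma \ref{Hopf}, next to each of $\beta_M$, $\coev$ and $\ev$ we may replace $a$ acting on $T$ by $a^\dagger$ acting on $T^*$, and conversely. Now start with $a$ on the input $T$ of $Y^n_M$. At $\beta_M$ it becomes $a^\dagger$ on $T^*$. At $\coev$ this becomes $a$ on the output $T$.

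(4) The map $\rho^q_{I^{(r)}}$ is $v(\gl_n)$ followed by the action of $T\otimes T^*$ on $T$. Thus $\beta_{I^{(r)}}$ is $\Delta(\tau)\otimes1$ followed by the contraction of $T^*$ with the last factor. At this contraction, replace $\tau''$ on $T^*$ by $\tau''^\dagger$ on the last factor. The coevaluation and the contraction then cancel, leaving $s\circ\sum\tau'\otimes\tau''^\dagger$. Apply Lemma \ref{Hopf}.
\end{proof}

\section{Categorifying the Fock space}

Section \ref{SecMain} assembles the preceding results into our main theorem. In Section \ref{SecComm} we determine the functors which commute with $\g$.

\subsection{The $\widehat{\gl}_p$-categorification on $\D$}\label{SecMain}
The algebra $A_r$ acts on $P_r$ through $I^{(r)}$. Let $s\in\End(P_r^2)$ be the flip of the two copies of $I^{(r)}$.

\begin{theorem}\label{Main}
\begin{enumerate}
\item For every $r\geq0$, the data $(P_r,Q_r,A_r,Y_r,s)$ define an action of $\HH_r$ on $\D$. For $r=0$ we have $(P_0,Q_0,Y_0)=(F,E,Y)$.
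\item For $r'\neq r$, the category $\HH_{r'}$ acts by $\HH_r$-equivariant functors and equivariant transformations. In particular, for $r'\geq1$ it acts by morphisms of the $\g$-categorification.
\item The operators on $B$ induced by the direct summands of $P_r^n$ and $Q_r^n$, $n\geq0$, that are cut out by idempotents of $\ff\Sy_n$ generate the Heisenberg algebra on the power sums $\psi_{mp^r}$ with $p\nmid m$. Thus the actions for $r\geq1$, together with $\g$, categorify the irreducible Fock space representation of $\widehat{\gl}_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We check the conditions of Definition \ref{DefHeis}. The first holds because $\D$ is a symmetric tensor category. The second is Proposition \ref{PropY}(3). By parts (1) and (4) of that proposition,
$$Y_rP_r=s\circ\theta+s\circ P_rY_r\circ s.$$
Compose with $s$ on the right. Since $s\theta s=\theta$, we get the third condition. For the fourth, apply Lemma \ref{Leibniz} to $I^{(r)}\otimes M$. It gives
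$$(Q_rI^{(r)}\otimes M)\oplus P_rQ_rM\xrightarrow{\ \sim\ }Q_rP_rM.$$
The morphisms adjoint to the elements $b$ identify $Q_rI^{(r)}$ with $\bigoplus_b\ff[-\deg b]$, and the components are then the required ones.

(2) Equip $P_{r'}$ with the flip $P_rP_{r'}\to P_{r'}P_r$. It intertwines $A_r$ and $s$. It intertwines $Y_r$ by Proposition \ref{PropY}(1),(2). Its mate $P_{r'}Q_r\to Q_rP_{r'}$ is invertible by Lemma \ref{Leibniz}, since $Q_rI^{(r')}=0$.

Equip $Q_{r'}$ with the mate $P_rQ_{r'}\to Q_{r'}P_r$ of the flip. This is invertible for the same reason. It intertwines $A_r$, $Y_r$ and $s$, because taking mates respects composition and natural transformations. Its own mate $Q_{r'}Q_r\to Q_rQ_{r'}$ is obtained from the flip by passing to right adjoints, so it is invertible.

The generators $A_{r'}$, $Y_{r'}$ and $s$ are compatible with the flip, by the first paragraph with $r$ and $r'$ exchanged. The unit and counit of $(P_{r'},Q_{r'})$ are equivariant by the definition of the mate.

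(3) An idempotent $e\in\ff\Sy_n$ cuts out a summand $N$ of $(I^{(r)})^{\otimes n}$, and hence the summands $P_N$ and $Q_N$. They induce multiplication by $[N]$ and its adjoint. For $r=0$ the class $[N]$ is the Frobenius characteristic of the character of the projective module attached to $e$. Such characters span the class functions vanishing on $p$-singular elements. So the classes $[N]$ span the degree $n$ part of $\C[\psi_m:p\nmid m]$. Twisting $r$ times replaces $\psi_m$ by $\psi_{mp^r}$. Finally, every positive multiple of $p$ has the form $mp^r$ with $r\geq1$ and $p\nmid m$.
\end{proof}

\begin{remark}\upshape
By \cite[Theorems 1.2, 1.3]{Sav} it follows that $Q_r[2p^r-2]$ is left adjoint to $P_r$. In degree $p^r$ this recovers a case of Cha\l upnik's Poincar\'e duality for Ext groups \cite{Ch2}.
\end{remark}

\subsection{The commutant}\label{SecComm}
If $N$ is a twist, then $P_N$ and $Q_N$ are $\g$-equivariant \cite{HY2}. We prove a converse.

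Put $\Sigma_n(U,V)=S^n(U\otimes V)$ and $\Sigma=\bigoplus_n\Sigma_n$. We have $\Hom(S^n_U,S^n_{U'})=\Gamma^n\Hom(U,U')$. So a linear functor $H$ from the injectives of $\M(n)$ to $\M$ is the same thing as a strict polynomial bifunctor of degree $n$ in $U$, namely $(U,V)\mapsto H(S^n_U)(V)$. This in turn is a bimodule over Schur algebras.

Call an endofunctor $\Phi$ of $\D$ \emph{standard} if on each $D^b(\M(n))$ it is given by a bounded complex of such functors, applied to injective resolutions. This complex, viewed in the derived category of bifunctors, is the $n$-th \emph{kernel} of $\Phi$. For $N'$ of degree $d$ we have $Q_{N'}S^n_U=N'^\sharp(U)\otimes S^{n-d}_U$. So the $n$-th kernel of $P_NQ_{N'}$ is
\begin{equation}\label{Kernel}
N'^\sharp(U)\otimes N(V)\otimes\Sigma_{n-d}(U,V).
\end{equation}
Let $\mathcal T_n$ be the strictly full triangulated subcategory generated by the kernels (\ref{Kernel}) for which $N$ and $N'$ are twists.

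A \emph{$\Sigma$-module} is a sequence of bifunctors $C=(C_n)_{n\geq0}$, with $C_n$ of degree $n$ in $U$, together with natural maps $U\otimes V\otimes C_n\to C_{n+1}$ which make $\bigoplus C_n(U,V)$ a module over the ring $\Sigma(U,V)$. A subscript on $E$ or $F$ will indicate the variable in which it acts. By adjunction the multiplication gives maps
\begin{equation}\label{Adm}
F_VC_n\to E_UC_{n+1},\qquad F_UC_n\to E_VC_{n+1}\qquad(n\geq-1),
\end{equation}
where $C_{-1}=0$. Call $C$ \emph{admissible} if they are all isomorphisms.

The module $\Sigma$ is admissible. So is $C'\otimes\Sigma$, for any bifunctor $C'$ killed by $E_U$ and $E_V$. Since $E$ and $F$ are exact, the kernel and cokernel of a map of admissible modules are admissible.

\begin{lemma}\label{EquivAdm}
Let $\Phi$ be a $\g$-equivariant endofunctor of $\D$. For each $i$, the bifunctors $C_n(U,V)=H^i(\Phi(S^n_U))(V)$ form an admissible module.
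\end{lemma}
\begin{proof}
Put $H=H^i\circ\Phi$. Since $E$ and $F$ are exact, $\zeta$ induces an isomorphism $FH\to HF$ which is compatible with $s$ and has invertible mate. By linearity $H$ commutes with $E_U$ and $F_U$. Define the multiplication as
$$F_UF_VH(\Sigma)\xrightarrow{\ \zeta\ }H(F_UF_V\Sigma)\to H(\Sigma),$$
where the second map comes from the product in $\Sigma$. That product is commutative and $\zeta$ is compatible with $s$, so we obtain a $\Sigma$-module. The first map in (\ref{Adm}) is $\zeta$ followed by $H$ of the isomorphism $F_V\Sigma\to E_U\Sigma$. The second is $H$ of the isomorphism $F_U\Sigma\to E_V\Sigma$ followed by the mate of $\zeta$. Both are invertible.
\end{proof}

\begin{lemma}\label{AdmT}
If $C$ is admissible, then $C_n\in\mathcal T_n$ for all $n$.
\end{lemma}
\begin{proof}
Fix $n$. We prove the claim for modules $C$ which vanish in degrees less than $d$, by descending induction on $d$. For $d>n$ there is nothing to prove.

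By (\ref{Adm}), $C_d$ is killed by $E_U$ and $E_V$. So by Lemma \ref{Twists} its composition factors are external products of two simple twists. Hence $C_d\otimes\Sigma_{n-d}$ lies in $\mathcal T_n$. The multiplication $C_d\otimes\Sigma\to C$ is a map of admissible modules, and it is bijective in degrees at most $d$. By induction, the degree $n$ parts of its kernel and cokernel lie in $\mathcal T_n$. Therefore so does $C_n$.
\end{proof}

\begin{theorem}\label{Commutant}
\begin{enumerate}
\item Every exact $\g$-equivariant endofunctor of $\M$ is isomorphic to $P_N$ for a twist $N$.
\item Let $\Phi$ be a standard $\g$-equivariant endofunctor of $\D$. For every $n$, the $n$-th kernel of $\Phi$ lies in the triangulated category generated by the $n$-th kernels of the functors $P_NQ_{N'}$, where $N$ and $N'$ are twists.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2), the kernel has finitely many nonzero cohomology bifunctors. Each lies in $\mathcal T_n$ by Lemmas \ref{EquivAdm} and \ref{AdmT}.

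For (1), let $C=\Phi(\Sigma)$ and $N=C_0=\Phi(\ff)$. Then $EN=0$, so $N$ is a twist. The map $N\otimes\Sigma\to C$ defines a transformation $P_N\to\Phi$ on injectives. Let $K$ be the kernel or the cokernel of this map. It is admissible and $K_0=0$, so $E_U^nK_n\cong F_V^nK_0=0$. Since $E_U^n\Sigma_n=\otimes^n$, our transformation is invertible on $\otimes^n$. Both functors are right exact, so it is invertible on each $S^n_U$. Both are left exact, so it extends to an isomorphism on $\M$.
\end{proof}

\section{The blocks of $\M$}

We now classify the blocks of $\M$. After recalling Scopes equivalence, we show in Section \ref{SecFilt} that a block determines its own filtration by Frobenius twists. In Section \ref{SecRibbon} we apply $Q_1$ to the costandard objects, and in Section \ref{SecClass} we combine the two.

\subsection{Scopes equivalence}
Suppose that $F_i$ kills the block of $\M$ of $\g$-weight $\omega$. Then the Rickard complex of \cite[Theorem 6.4]{CR} has a single term. So a divided power of $E_i$ is an equivalence from this block to the block of $\g$-weight $s_i\omega$. \emph{Scopes equivalence} is the equivalence relation on blocks generated by such pairs.

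The \emph{beads} of a partition $\lambda$ are the integers $\lambda_t-t$ for $t\geq1$, and a \emph{runner} is a residue class modulo $p$. Removing a rim $p$-hook moves a bead from some $x$ to $x-p$. The leg length of the hook is the number of beads strictly between these positions.

Let $\kappa$ be a $p$-core and let $w\geq1$. On each runner take the least integer which is not a bead of $\kappa$, and list these integers as $g_0<\cdots<g_{p-1}$. Put
\begin{equation}\label{Pyramid}
m_{ji}=\min\Big\{w,\Big\lceil\frac{g_i-g_j}{p}\Big\rceil\Big\}\quad(j<i),\qquad h_j(\kappa,w)=\sum_{i>j}m_{ji}.
\end{equation}
Up to normalization, $(m_{ji})$ is the \emph{pyramid} of the block with core $\kappa$ and $p$-weight $w$.

\begin{theorem}[\cite{Ri}, \S3; see also \cite{CT}]\label{Richards}
Two blocks of $p$-weight $w\geq1$ are Scopes equivalent if and only if they have the same pyramid. There are $\frac1p\binom{pw}{p-1}$ pyramids.
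\end{theorem}

\subsection{The Steinberg filtration}\label{SecFilt}
Fix $d$. Let $\N_k\subset\M(d)$ be the Serre subcategory generated by the $L(\lambda)$ with $|\lambda^1|\geq k$. Suppose that $a=d-pk\geq0$. By Lemma \ref{Twists}, $M$ lies in $\N_k$ if and only if $E^{a+1}M=0$, and in that case $E^aM$ is a twist. Put $Z_k=F^a((\otimes^k)^{(1)})$.

\begin{proposition}\label{Intrinsic}
\begin{enumerate}
\item The projective-injective objects of $\N_k$ are the objects of $\add Z_k$.
\item An object $M\in\N_0$ lies in $\N_1$ if and only if $\Hom(Z_0,M)=0$.
\item Let $k\geq1$. A simple object of $\N_k$ lies outside $\N_{k+1}$ if and only if its injective hull in $\N_k$ is the cokernel of a map between projective-injective objects of $\N_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (2) is (F4). For $R\in\M(k)$ the object $F^a(R^{(1)})$ lies in $\N_k$. For $M\in\N_k$ we have
$$\Hom(F^a(R^{(1)}),M)=\Hom(R^{(1)},E^aM),\qquad\Hom(M,F^a(R^{(1)}))=\Hom(E^aM,R^{(1)}).$$
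As $E^aM$ is a twist, $F^a(R^{(1)})$ is projective, or injective, in $\N_k$ whenever $R$ is so in $\M(k)$. In particular $Z_k$ is projective-injective. Also $\Hom(Z_k,M)=0$ for $M\in\N_{k+1}$.

Next we describe the injectives of $\N_k$. Let $\fa\subset S(U\otimes V)$ be the ideal generated by the $p$-th powers of the elements of $U\otimes V$, and put $\overline S=S(U\otimes V)/\fa$. A polynomial ring is free over its subring of $p$-th powers, so
$$(\fa^j/\fa^{j+1})_d\cong\overline S^{\,d-pj}\otimes S^j(U\otimes V)^{(1)}.$$
Symmetrization embeds $\overline S^{\,m}$ in $(U\otimes V)^{\otimes m}$. So by adjunction no nonzero subobject of $(\fa^j/\fa^{j+1})_d$, as a functor of $V$, is killed by $E^{d-pj}$. For $j<k$ such a subobject does not lie in $\N_k$. On the other hand, multiplication gives an exact sequence of bifunctors
\begin{equation}\label{Seq}
0\to K\to S^a(U\otimes V)\otimes S^k(U\otimes V)^{(1)}\to(\fa^k)_d\to0,
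\end{equation}
whose middle term is a quotient of a sum of copies of $Z_k$. Therefore $(\fa^k)_d$ is the largest subobject of $S^d_U$ in $\N_k$. For large $U$ it is thus an injective cogenerator of $\N_k$. Every injective of $\N_k$ is then a quotient of a sum of copies of $Z_k$, and (1) follows.

For (3), suppose first that $L\in\N_k$ is simple and not in $\N_{k+1}$. Then $E^aL$ is a nonzero twist, so it has a nonzero map to some $(S^k_U)^{(1)}$. Hence $L$ embeds in the injective object $F^a((S^k_U)^{(1)})$. This object is the cokernel of a map between sums of copies of $Z_k$. By minimality of projective presentations, each of its summands has a presentation by objects of $\add Z_k$.

Now suppose that $L=L(\lambda)$ with $|\lambda^1|=k+i_0$ and $i_0\geq1$. Let $R$ be the projective cover of $L$ in $\M(d)$. Apply the exact functor $\Hom(R,-)$ to (\ref{Seq}) in the variable $U$. This functor is a direct summand of evaluation at a large $U$, and it takes $S^d(U\otimes V)$ to the injective hull $R^\sharp$ of $L$. We obtain an exact sequence
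\begin{equation}\label{Seq2}
0\to K_L\to M_L\to J_L\to0,
\end{equation}
in which $J_L$ is the injective hull of $L$ in $\N_k$, and $M_L$ is a quotient of a sum of copies of $Z_k$.

Filter (\ref{Seq}) by powers of $\fa$. This shows that $K$ has a filtration with factors
$$\overline S^{\,a-pi}\otimes K_i(U\otimes V)^{(1)}\quad(i\geq1),\qquad K_i=\ker(S^i\otimes S^k\to S^{i+k}).$$
Hence $K_L\in\N_{k+1}$.

We claim that $K_L\neq0$. Take $\dim V\geq d$ and consider multilinear weight spaces for $GL(V)$. In $\overline S^{\,m}$ such a weight space is $U^{\otimes m}$. In $K_i(U\otimes V)$ it is a sum of $\binom{i+k}{k}-1$ copies of $U^{\otimes(i+k)}$, and this number is positive because $i,k\geq1$. So, as a functor of $U$, the factor with $i=i_0$ contains $U^{\otimes|\lambda^0|}\otimes(U^{\otimes|\lambda^1|})^{(1)}$. Every simple object of degree $m$ is a composition factor of $\otimes^m$. By (F4), $L$ is therefore a composition factor of $K$ in the variable $U$, which proves the claim.

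Suppose that $J_L$ had a presentation by objects of $\add Z_k$. Since $Z_k$ is projective in $\N_k$ and $\Hom(Z_k,K_L)=0$, we would have $\Ext^1_{\N_k}(J_L,K_L)=0$. Then (\ref{Seq2}) would split, and $K_L$ would be a nonzero quotient of a sum of copies of $Z_k$. This contradicts $\Hom(Z_k,K_L)=0$.
\end{proof}

For a block $\CC\subset\M(d)$ put $\CC_k=\CC\cap\N_k$. This is a direct factor of $\N_k$. So Proposition \ref{Intrinsic} describes $\CC_{k+1}$ in terms of the abelian category $\CC_k$ alone.

\begin{corollary}\label{Preserve}
An equivalence $\CC\to\CC'$ between blocks of $\M$ takes $\CC_k$ onto $\CC'_k$ for all $k$.
\end{corollary}

\begin{lemma}\label{Top}
Let $\CC$ have core $\kappa$ and $p$-weight $w$. Then $\CC_{w+1}=0$, and $N\mapsto L(\kappa)\otimes N^{(1)}$ is an equivalence $\M(w)\to\CC_w$.
\end{lemma}
\begin{proof}
If $L(\lambda)\in\CC$, then $\lambda^0$ has core $\kappa$. So $|\lambda^1|\leq w$, with equality exactly when $\lambda^0=\kappa$.

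The object $L(\kappa)$ is alone in its block and $\kappa$ is $p$-restricted. Thus $L(\kappa)$ is a summand of $\otimes^{|\kappa|}$, and $Q_{L(\kappa)}$ is a summand of $E^{|\kappa|}$. So $Q_{L(\kappa)}$ is exact and takes objects of $\CC_w$ to twists. Since $E$ kills twists, the product rule for $E$ gives
$$Q_{L(\kappa)}(L(\kappa)\otimes N^{(1)})=\End(L(\kappa))\otimes N^{(1)}=N^{(1)}.$$
That is, the unit of the adjunction is invertible on twists. The counit is then invertible on the simple objects of $\CC_w$, and by exactness on all of $\CC_w$.
\end{proof}

\subsection{The functor $Q_1$ and rim hooks}\label{SecRibbon}

\begin{proposition}\label{Ribbon}
In $\D$, the object $Q_1\nabla(\lambda)$ is an iterated extension of objects $\nabla(\nu)[-l]$. There is one for each rim $p$-hook $\lambda/\nu$, and $l$ is its leg length.
\end{proposition}
\begin{proof}
By \cite[Theorem II.4.11]{ABW}, the bifunctor $\nabla(\lambda)(V\oplus V')$ has a filtration with factors $\nabla(\nu)(V)\otimes\nabla(\lambda/\nu)(V')$, one for each $\nu\subset\lambda$. Here $\nabla(\lambda/\nu)$ is the skew Schur functor. So $Q_1\nabla(\lambda)$ is an iterated extension of the objects $\nabla(\nu)\otimes X_\nu$ with $|\lambda/\nu|=p$, where $X_\nu=\RHom(I^{(1)},\nabla(\lambda/\nu))$. Applying $\RHom(W(\nu),-)$ gives
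$$X_\nu\cong\RHom(I^{(1)}\otimes W(\nu),\nabla(\lambda)).$$
Suppose that $X_\nu\neq0$. Then $\nu$ and $\lambda$ have the same core, so the $p$ boxes of $\lambda/\nu$ have distinct contents modulo $p$. In particular $\lambda/\nu$ contains no $2\times2$ square. It is also connected, since otherwise $\nabla(\lambda/\nu)$ is a tensor product and (F1) applies. Hence $\lambda/\nu$ is a rim hook. For rim hooks, $X_\nu$ is computed in Lemma \ref{RimExt}.
\end{proof}

Fix a block with core $\kappa$ and $p$-weight $w\geq1$, and put
$$X_\kappa=L(\kappa)\otimes(\otimes^w)^{(1)}=P_1^wL(\kappa).$$
For a partition $\mu$ of $w$, let $\lambda(\mu,j)$ be the partition in this block whose $p$-quotient is $\mu$ on the runner of $g_j$ and is empty on the other runners. Write $c(x)\in\mathbb Z$ for the column index minus the row index of a box $x$, and define
$$\phi_j(c)=\#\{i\neq j:g_i>g_j+pc\},\qquad\ell_\kappa(\mu,j)=\sum_{x\in\mu}\phi_j(c(x)).$$
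This is the spin statistic of ribbon tableaux \cite{LLT}, up to a factor of two.

\begin{lemma}\label{Degree}
\begin{enumerate}
\item $\Ext^i(X_\kappa,\nabla(\lambda(\mu,j)))\neq0$ if and only if $i=\ell_\kappa(\mu,j)$.
\item $\ell_\kappa(\mu,0)>\ell_\kappa(\mu,1)>\cdots>\ell_\kappa(\mu,p-1)$.
\item $\min_\mu\ell_\kappa(\mu,j)=h_j(\kappa,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\RHom(X_\kappa,\nabla(\lambda))=\RHom(L(\kappa),Q_1^w\nabla(\lambda))$. By Proposition \ref{Ribbon} this is an iterated extension of complexes $\ff[-l]$. There is one for each way of removing $w$ rim $p$-hooks from $\lambda$ in succession, and $l$ is the total leg length.

For $\lambda=\lambda(\mu,j)$, each step removes a box of $\mu$. If the box has $c(x)=c$, a bead moves from $g_j+pc$ to $g_j+p(c-1)$. Each runner $i\neq j$ has one position between these two, and that position holds a bead exactly when $g_i>g_j+pc$. So $l=\ell_\kappa(\mu,j)$ for every order of removal.

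(2) The number $\phi_j(c)$ equals $\#\{i:g_i>g_j+pc\}$ for $c\geq0$, and is one less than this for $c<0$. So it is weakly decreasing in $j$. Moreover $\phi_j(0)=p-1-j$, and $\mu$ has a box with $c(x)=0$.

(3) The function $\phi_j$ is weakly decreasing in $c$. In a standard tableau the box containing $t$ has $c(x)\leq t-1$. So the minimum is attained at $\mu=(w)$, where it equals $\sum_{c=0}^{w-1}\phi_j(c)=h_j(\kappa,w)$.
\end{proof}

\subsection{The classification}\label{SecClass}
We need two more known results. By Coulembier's theorem \cite[Theorem 2.1.1]{Co}, a finite dimensional algebra with a simple preserving duality has at most one system of standard modules making it quasi-hereditary. So an equivalence between blocks of $\M$ takes costandard objects to costandard objects.

Secondly, let $\lambda$ have core $\kappa$ and $p$-weight $w$, and let $u_\lambda$ be the product of the Schur functions of the components of its $p$-quotient. Littlewood's formula \cite[I.5, Example 24]{Mac} says that for $N\in\M(w)$,
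\begin{equation}\label{Littlewood}
\big\langle[L(\kappa)\otimes N^{(1)}],s_\lambda\big\rangle=\pm\big\langle[N],u_\lambda\big\rangle,
\end{equation}
with a sign depending only on $\lambda$.

\begin{theorem}\label{Blocks}
Let $\CC$ and $\CC'$ be blocks of $\M$, with cores $\kappa,\kappa'$ and $p$-weights $w,w'\geq1$. The following are equivalent:
\begin{enumerate}
\item $\CC$ and $\CC'$ are equivalent as $\ff$-linear categories;
\item $w=w'$, and $h_j(\kappa,w)=h_j(\kappa',w)$ for all $j$;
\item $\CC$ and $\CC'$ are Scopes equivalent.
\end{enumerate}
In particular, the blocks of $p$-weight $w$ form exactly $\frac1p\binom{pw}{p-1}$ equivalence classes.
\end{theorem}
\begin{proof}
We have seen that (3) implies (1). By Lemma \ref{Rows} and Theorem \ref{Richards}, (2) implies (3).

Let $\Phi:\CC\to\CC'$ be an equivalence. By Corollary \ref{Preserve} and Lemma \ref{Top}, $w=w'$, and there is an autoequivalence $\sigma$ of $\M(w)$ with
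$$\Phi(L(\kappa)\otimes N^{(1)})\cong L(\kappa')\otimes\sigma(N)^{(1)}.$$
It induces an isometry of the integral Grothendieck group. Hence $\sigma(s_\mu)=\pm s_{\hat\mu}$ for some permutation $\mu\mapsto\hat\mu$ of the partitions of $w$.

Define $\lambda^*$ by $\Phi\nabla(\lambda)\cong\nabla(\lambda^*)$. Since $\Phi$ preserves the Euler form, (\ref{Littlewood}) gives $\sigma(u_\lambda)=\pm u_{\lambda^*}$. A product $s_\alpha s_\beta$ with $\alpha,\beta$ nonempty has the two distinct constituents $s_{\alpha+\beta}$ and $s_{\alpha\cup\beta}$. So $u_\lambda=s_\mu$ holds exactly for the $p$ partitions $\lambda(\mu,j)$. It follows that $\lambda\mapsto\lambda^*$ takes these $p$ partitions bijectively to the $p$ partitions of $\CC'$ attached to $\hat\mu$.

By Proposition \ref{Intrinsic}(1) with $k=0$, $\sigma$ preserves $\add(\otimes^w)$. Hence $\add\Phi(X_\kappa)=\add X_{\kappa'}$. So $\Ext^*(X_\kappa,\nabla(\lambda))$ and $\Ext^*(X_{\kappa'},\nabla(\lambda^*))$ are nonzero in the same degrees. By Lemma \ref{Degree}(1),(2) this forces
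$$\ell_\kappa(\mu,j)=\ell_{\kappa'}(\hat\mu,j)\qquad\text{for all }\mu\text{ and }j.$$
Taking the minimum over $\mu$ and using Lemma \ref{Degree}(3), we obtain (2).
\end{proof}

\begin{example}\upshape
Let $p=3$ and $w=2$. The cores $(2)$ and $(1,1)$ give $(h_0,h_1)=(3,2)$ and $(4,1)$. So these two blocks of $\M$ are inequivalent, although the sign character identifies the corresponding blocks of $\ff\Sy_8$.

For $p=2$ and $w=3$, the cores $(1)$ and $(2,1)$ give $h_0=2$ and $h_0=3$. The blocks of $\M$ are again inequivalent, while those of the symmetric groups are Morita equivalent \cite{Sam}. Thus Theorem \ref{Blocks} does not pass to the symmetric groups, even after allowing for the sign character.
\end{example}

\appendix

\section{Some technical lemmas}

We prove here two lemmas used in Section 5. Computations like the first occur in \cite{Ch1}. The second is a form of the parametrization of dominant regions of the Catalan arrangement by row sums \cite{FKT}.

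\begin{lemma}\label{RimExt}
If $\lambda/\nu$ is a rim $p$-hook of leg length $l$, then $\RHom(I^{(1)},\nabla(\lambda/\nu))\cong\ff[-l]$.
\end{lemma}
\begin{proof}
Consider first the hooks $(p-i,1^i)$. For $i=0$ the claim holds because $S^p$ is the injective hull of $I^{(1)}$. For $0\leq i\leq p-2$ the Koszul complex gives exact sequences
$$0\to\nabla(p-i-1,1^{i+1})\to S^{p-i-1}\otimes\Lambda^{i+1}\to\nabla(p-i,1^i)\to0.$$
The claim for all hooks follows by (F1) and induction. A partition of $p$ which is not a hook is a core, so it lies in a different block from $I^{(1)}$.

In general, $\nabla(\lambda/\nu)$ has a filtration by costandard objects, with multiplicities given by the Littlewood-Richardson rule \cite{Bo}. Consider a Littlewood-Richardson filling of the rim hook whose content is a hook. The first row contains only $1$'s. The lattice condition allows at most one entry greater than $1$ in each of the other $l$ rows. Column strictness forces such an entry at the right end of each of them. So there is exactly one such filling, and its content is $(p-l,1^l)$.
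\end{proof}

\begin{lemma}\label{Rows}
For fixed $w$, the numbers $h_j$ in (\ref{Pyramid}) determine the numbers $m_{ji}$.
\end{lemma}
\begin{proof}
List the $pw$ distinct integers $g_i-pc$, where $0\leq i<p$ and $0\leq c<w$, in decreasing order. Label each by $(i,c)$. Then $m_{ji}$ is the number of labels $(i,c)$ that precede $(j,0)$. So it suffices to recover the sequence of labels.

The label $(j,0)$ is in position $h_j+1$. Any other position carries a label $(i,c+1)$, where $(i,c)$ has already appeared, $c<w-1$, and $(i,c+1)$ has not yet appeared. Subtracting $p$ preserves order, so $(i,c)$ is the earliest label with these properties. This determines the sequence from left to right.
\end{proof}

\end{document}
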